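\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Estar}{\mathcal{E}^*}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\firsttheorem}[2]{\medskip\par\noindent{\bf Theorem #1} {\it #2}\medskip\par}

\begin{document}

\title{Physarum Settles Down: Convergence, Exact Rates,\\ and Finitely Many Flow Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The slime mold \emph{Physarum polycephalum} is modeled as an electrical network
whose edges adapt to the current they carry. Bonifaci, Mehlhorn, and Varma
proved that this model is attracted to the set of shortest-path flows. They
conjectured that it converges to a single such flow, and asked whether the flow
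directions eventually become fixed.

We prove both statements, for every network and all positive initial diameters.
Convergence is exponential, with an explicit bound whose exponent is optimal.
The node potentials converge as well, every diameter is asymptotic to an
exponential function with an explicit rate, and the flow reverses only finitely
often. No uniqueness or genericity is assumed, and the results hold equally for
the transportation problem and for basis pursuit.
\end{abstract}

\tableofcontents

\section{Introduction}

When \emph{Physarum polycephalum} is spread over a maze and fed at two points,
it withdraws to a shortest route between them~\cite{NYT}. Tero, Kobayashi, and
Nakagaki~\cite{TKN} explained this behavior by the following model. Let
$G=(N,E)$ be a connected undirected graph with a source $s_0$ and a sink $s_1$.
An edge $e$ has a fixed length $L_e>0$, a variable diameter $D_e(t)$ with
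$D_e(0)>0$, and resistance $L_e/D_e$. One unit of current is sent from $s_0$ to
$s_1$. It induces node potentials $p$, normalized by $p_{s_1}=0$. On an
arbitrarily oriented edge $e=(u,v)$, the \emph{slope} is $g_e=(p_u-p_v)/L_e$ and
the current is $Q_e=D_eg_e$. The diameters obey
\begin{equation}\label{dynamics}
\dot D_e=\abs{Q_e}-D_e .
\end{equation}

Let $L^*$ be the length of a shortest source-sink path and $E_0$ the set of
edges lying on such paths. Let $\Estar$ be the set of vectors $(\abs{f_e})_{e\in E}$,
where $f$ is a unit source-sink flow of minimum cost $\sum_eL_e\abs{f_e}$. The
main theorem of Bonifaci, Mehlhorn, and Varma~\cite{BMV} says that the distance
from $D(t)$ to $\Estar$ tends to zero. It gives no rate, and if several paths are
shortest, it allows $D(t)$ to wander along $\Estar$ forever. They conjectured
that this does not happen.

Our first result proves the conjecture, with a bound that is valid from time
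zero on. Let $L^{**}$ be the least length exceeding $L^*$ of a simple
source-sink path, and let $\gamma=1-L^*/L^{**}$. If there is no such path, let
$L^{**}=\infty$ and $\gamma=1$. We measure progress by the entropic distance
\[
K(t)=\min_{F\in\Estar}\ \sum_{e}L_e\Bigl(F_e\ln\frac{F_e}{D_e(t)}-F_e+D_e(t)\Bigr).
\]

\firsttheorem{[Theorem~\ref{thm:conv} in Section~\ref{sec:conv}]}{$D(t)$
converges to a point $D^*\in\Estar$, and $D^*_e>0$ for all $e\in E_0$. For every
$t\ge0$,
\[
\sum_eL_e\bigl(\sqrt{D_e(t)}-\sqrt{D_e^*}\bigr)^2\ \le\ 4K(t)\ \le\
4L^*\exp\bigl(K(0)/L^*-\gamma t\bigr).
\]}

Two parallel links show that the exponent $\gamma$ cannot be improved
(Section~\ref{sec:links}).

The second result describes the late stages exactly. In the terminology
of~\cite{BMV}, a network \emph{stabilizes} if on every edge the potential
difference either tends to zero or eventually keeps a strict sign. Assuming
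stabilization, and assuming that the shortest path and a certain decomposition
into steepest paths are unique, \cite{BMV} determines the limit potentials and
the diameters up to factors $\exp(o(t))$. Stabilization itself was established
there for series-parallel graphs and for the Wheatstone graph, and was left open
in general. We remove all these assumptions.

Among all potentials with $p_{s_0}-p_{s_1}=L^*$, let $p^*$ be the one whose
absolute slopes, sorted in decreasing order, are lexicographically smallest.
This is the lex-minimal Lipschitz extension of the two boundary
values~\cite{KRSS}. Let $g^*$ be its vector of slopes, let $r_e=\abs{g_e^*}-1$,
and let $\lambda$ be the least positive difference between two elements of
$\{0\}\cup\{\abs{g^*_e}:e\in E\}$.

\firsttheorem{[Theorem~\ref{thm:rate} in Section~\ref{sec:rate}]}{We have
$p(t)=p^*+O(\exp(-\lambda t))$. In particular, every network stabilizes. For each
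edge $e$ there is a constant $c_e>0$ with
\[
D_e(t)=c_e\exp(r_et)\,\bigl(1+O(\exp(-\lambda t))\bigr).
\]
If $E_0\ne E$, then $\norm{D(t)-D^*}=\Theta(\exp(rt))$, where
$r=\max_{e\notin E_0}r_e<0$.}

Stabilization still permits an edge with $g_e^*=0$ to oscillate forever with
shrinking amplitude. The question raised in~\cite{BMV}, whether flow directions
can change infinitely often, therefore needs a further argument.

\firsttheorem{[Theorem~\ref{thm:signs} in Section~\ref{sec:signs}]}{The time axis
$[0,\infty)$ can be partitioned into finitely many points and intervals on each
of which the sign $(-,0,\text{ or }+)$ of every current $Q_e$ is constant.}

We prove the three theorems in the more general setting of \emph{basis pursuit}:
\begin{equation}\label{LP}
\text{minimize }\sum_{e\in E}L_e\abs{f_e}\quad\text{subject to } Af=b,
\end{equation}
where $A\in\R^{n\times E}$ has rank $n$ and columns $A_e$, $b\neq0$, and $L>0$.
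Here $g_e=A_e^Tp/L_e$ and $Q_e=D_eg_e$, and $p\in\R^n$ is determined by $AQ=b$.
We continue to call the indices $e$ edges. The statements above hold verbatim
with the following reading. Unit flows become feasible solutions. Simple
source-sink paths become \emph{basic} solutions, that is, feasible solutions
supported on linearly independent columns, and their lengths become costs. The
set $E_0$ consists of the edges used by some optimal solution, and $b^Tp$
replaces $p_{s_0}-p_{s_1}$. If $A$ is the incidence matrix of $G$ with the row of
$s_1$ deleted, then \eqref{LP} is the uncapacitated transportation problem, and
$b=\mathbf 1_{s_0}$ gives the shortest path problem.

The proofs rest on three ideas. First, the relative entropy from \emph{every}
point of $\Estar$ is a Lyapunov function, and its rate of decrease can be bounded
sharply in terms of $K$. Second, the edges can be treated in order of decreasing
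$\abs{g^*_e}$. At each level an orthogonality relation bounds the growth from
above and a dual certificate bounds it from below, and neither bound needs any
knowledge of flow directions. Third, as long as no flow reverses, the trajectory
solves a system of exponential equations, and such solutions cannot oscillate. We
show that small reversals perturb such a solution too little to sustain
themselves.

Sections~\ref{sec:related} and~\ref{sec:discussion} cover related work and open
problems. Section~\ref{sec:links} treats two parallel links, and
Section~\ref{sec:facts} collects basic facts. The three theorems are proved in
Sections~\ref{sec:conv}, \ref{sec:rate}, and~\ref{sec:signs}.
Section~\ref{sec:ext} extends the convergence theorem to non-uniform
reactivities, zero lengths, and discrete time.

\section{Related Work}\label{sec:related}

Miyaji and Ohnishi~\cite{MO} analyzed \eqref{dynamics} on a class of planar
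graphs. After~\cite{BMV}, Bonifaci~\cite{B13} gave a shorter proof under
additional assumptions. Becker et al.~\cite{BBKKM} proved attraction to $\Estar$
for basis pursuit, allowing some lengths to be zero; see also Facca, Cardin, and
Putti~\cite{FCP}. Karrenbauer, Kolev, and Mehlhorn~\cite{KKM} treated edges that
react at different speeds, assuming that all basic solutions have different
costs. To our knowledge, convergence of \eqref{dynamics} to a point was known for
general instances only when the optimum is unique, and the question about flow
directions had remained open. For the Euler discretization, Becchetti et
al.~\cite{BBDKM} and Straszak and Vishnoi~\cite{SV-IRLS} obtained
$(1+\varepsilon)$-approximations in a number of steps polynomial in
$1/\varepsilon$.

Our Lyapunov function is assembled from known parts. Weighted sums of
$\ln D_e$ occur in~\cite{MO,BMV,SV-IRLS,KKM}, and the sum of energy and hardware
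cost occurs in~\cite{FCP,KKM}. Bonifaci~\cite{B16} used relative entropy for the
directed model described next.

Much more is known about the \emph{directed} model $\dot D_e=Q_e-D_e$. Ito et
al.~\cite{IJNT} proved exponential convergence to a minimum cost flow of maximal
support. When that support is connected, they also proved, by induction over
levels, that the potentials converge to an $\infty$-harmonic function. This is
the closest precedent for Theorems~\ref{thm:conv} and~\ref{thm:rate}, and
induction over levels is also the plan of the conditional result in~\cite{BMV}.
Straszak and Vishnoi~\cite{SV-LP} showed that directed trajectories are paths of
entropy-regularized optimizers; we use this description in
Lemma~\ref{lem:curve}. Exponential convergence of such paths, and a lexicographic
description of their dual limit, go back to Cominetti and San
Mart\'{\i}n~\cite{CSM}; see~\cite{MCM} for recent rates. These results do not
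transfer to \eqref{dynamics}, because each reversal moves the trajectory onto a
different path of this kind.

Sussmann~\cite{Sus} bounded the number of switchings of piecewise analytic
systems on bounded time intervals. The main difficulty in
Theorem~\ref{thm:signs} is at $t=\infty$, where we use Wilkie's
theorem~\cite{Wil}.

\section{Discussion and Open Problems}\label{sec:discussion}

Theorems~\ref{thm:conv}--\ref{thm:signs} separate what the mold remembers from
what it forgets. The limit potentials and all decay rates are independent of the
initial diameters. The limit flow and the constants $c_e$ can depend on them.

Our proof of Theorem~\ref{thm:signs} gives no bound on the number of reversals.
Is there a bound that depends only on the network, or even only on the number of
edges? We also do not know whether Theorems~\ref{thm:rate} and~\ref{thm:signs}
have analogues for non-uniform reactivities, and we do not treat nonlinear
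response functions.

\section{Parallel Links}\label{sec:links}

Let $s_0$ and $s_1$ be joined by two links of lengths $L_1<L_2$, so that
$\gamma=1-L_1/L_2$. We have $\frac{d}{dt}\ln D_i=p_{s_0}/L_i-1$. Eliminating
$p_{s_0}$ gives the identity of Miyaji and Ohnishi (see~\cite{BMV}),
\[
L_2\ln D_2-L_1\ln D_1=\text{const}-(L_2-L_1)t .
\]
Since $D_1\to1$, it follows that $D_2\sim c\exp(-\gamma t)$ with $c>0$. Both
$K(t)$ and $\sum_eL_e(\sqrt{D_e}-\sqrt{D^*_e})^2$ are at least $L_2D_2$. Hence,
for any values $L^*<L^{**}<\infty$, the exponent in Theorem~\ref{thm:conv} is the
best possible.

\section{Normalization and Simple Facts}\label{sec:facts}

Put $x_e=L_eD_e$ and $q_e=L_eQ_e$, and replace $A_e$ by $A_e/L_e$. This changes
neither $p$ nor $g$, and it turns \eqref{LP} into an instance in which all
lengths are one. We work with this instance from now on. Products, quotients,
and functions of vectors are taken componentwise, and $\norm{\cdot}$ is the
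maximum norm. The system reads
\begin{equation}\label{system}
g=A^Tp,\qquad q=xg,\qquad Aq=b,\qquad \dot x=x(\abs g-1).
\end{equation}
To \emph{reorient} an edge is to negate its column. This negates $g_e$ and $q_e$
and leaves $x$ and $p$ unchanged. Let $U$ be the range of $A^T$. The letter $C$
denotes constants that may depend on the instance and on $x(0)$, but not on $t$;
its value may change from line to line. We use three standard results.

\medskip\noindent\textbf{Weighted projections}~\cite{Ste,Todd}\textbf{.}
For $y>0$, let $\Pi_y=A^T(A\diag(y)A^T)^{-1}A\diag(y)$. This is the orthogonal
projection onto $U$ for the inner product $\sum_ey_eu_ev_e$. Equivalently,
$\Pi_yv$ is the unique $h\in U$ with $A(yh)=A(yv)$. There is a constant
$\Gamma\geq 1$, depending only on $A$, such that $\norm{\Pi_yv}\le\Gamma\norm v$
for all $y>0$ and all $v$.

\medskip\noindent\textbf{Stiemke's Lemma.} If a linear subspace of $\R^S$ contains
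no nonzero vector $h\le0$, then some $w\in\R^S$ with $w>0$ is orthogonal to it.

\medskip\noindent\textbf{Barbalat's Lemma.} A nonnegative, integrable, Lipschitz
function on $[0,\infty)$ tends to zero.

\begin{lemma}\label{lem:decomp}
For every $x>0$, the vector $q$ is a convex combination of basic solutions $f$
with the following properties: $f_e\neq0$ implies $f_eg_e>0$, and
$\sum_e\abs{f_e}\abs{g_e}=b^Tp$.
\end{lemma}
\begin{proof}
The feasible $f$ with the first property form a polyhedron containing $q$. On it,
$\sum_e\abs{f_e}\abs{g_e}=f^Tg=b^Tp$, so it is bounded. Its vertices are basic
solutions.
\end{proof}

In particular, $q$ is bounded independently of $x$. The vector field is locally
Lipschitz for $x>0$, and $-x\le\dot x\le C-x$. Hence the solution exists, is
unique, and is positive for all $t\ge0$.

By linear programming duality, the minimum of $\norm{A^Tp}$ subject to
$b^Tp=L^*$ is one. The minimizers form a compact set, so a lexicographic
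minimizer $p^*$ exists. We fix one; uniqueness will follow from
Theorem~\ref{thm:rate}. Orient the edges so that $g^*=A^Tp^*\ge0$. Let
\[
1=\rho_0>\rho_1>\dots>\rho_k\ge0
\]
be the distinct entries of $g^*$, and let $E_j=\{e:g_e^*=\rho_j\}$. We write
$E_{<j}$, $E_{\ge j}$, and $E_{>j}$ for the corresponding unions, and we put
\[
U_j=\{h\in U: h_e=0\text{ for all }e\in E_{<j}\},\qquad\text{so that } U_0=U.
\]
A feasible $f$ satisfies $f^Tg^*=L^*$. It is therefore optimal if and only if it
is nonnegative and supported on $E_0$, and $\Estar$ is the polytope of these
vectors. Part (i) of the next lemma shows that the two meanings of $E_0$ agree.

\begin{lemma}\label{lem:cert}
\emph{(i)} Some $f\in\Estar$ is positive on all of $E_0$.

\emph{(ii)} If $j\ge1$ and $v=A^Tu\in U_j$, then $b^Tu=0$.

\emph{(iii)} If $j\ge1$ and $\rho_j>0$, there are $w_e>0$, $e\in E_j$, with
$\sum_{e\in E_j}w_ev_e=0$ for all $v\in U_j$.
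\end{lemma}
\begin{proof}
For (ii), take any $f\in\Estar$; then $b^Tu=f^Tv=0$. Now let $j\geq 0$ with
$\rho_j>0$, and let $V=\{A^Tu\in U_j:b^Tu=0\}$. Suppose that some $A^Tu\in V$ is
nonpositive and not identically zero on $E_j$. For small $\varepsilon>0$, the
potential $p^*+\varepsilon u$ has the same slopes as $p^*$ on $E_{<j}$. Its other
absolute slopes are at most $\rho_j$, and fewer of them equal $\rho_j$. This
contradicts the choice of $p^*$. By Stiemke's Lemma there is $w>0$ on $E_j$
orthogonal to $V$. For $j\ge1$ we have $V=U_j$, which gives (iii). For $j=0$ we
get $\sum_{e\in E_0}w_eA_e=cb$ for some $c$. Multiplying by $p^*$ shows $c>0$, and
$f=w/c$ proves (i).
\end{proof}

\section{Convergence}\label{sec:conv}

\subsection{A Family of Lyapunov Functions}

For $f\ge0$ and $x>0$, with $0\ln0=0$, let
\[
H(f,x)=\sum_e\Bigl(f_e\ln\frac{f_e}{x_e}-f_e+x_e\Bigr),\qquad
K=\min_{f\in\Estar}H(f,x).
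\]
Since $f_e\ln(f_e/x_e)=-2f_e\ln\sqrt{x_e/f_e}\ge2f_e-2\sqrt{f_ex_e}$ when $f_e>0$,
every summand is nonnegative and
\begin{equation}\label{hellinger}
H(f,x)\ge\norm{\sqrt f-\sqrt x}_2^2 .
\end{equation}
We need the following functions of $x$:
\[
R=b^Tp=\sum_ex_eg_e^2,\qquad X=\sum_ex_e,\qquad \sigma=\norm q_1-L^*,\qquad
\chi=\sum_ex_e(\abs{g_e}-1)^2 .
\]
Both $\sigma$ and $\chi$ are nonnegative, and $\chi=R+X-2\norm q_1$. Let
\[
\Phi=\sigma+\chi=R+X-\norm q_1-L^* .
\]

\begin{lemma}\label{lem:lyap}
For every $f\in\Estar$,
$\ \frac{d}{dt}H(f,x)=\sum_e(x_e-f_e)(\abs{g_e}-1)\le-\Phi\le0$.
\end{lemma}
\begin{proof}
The equality follows from \eqref{system}. The sum equals
$\norm q_1-X-\sum_ef_e\abs{g_e}+L^*$, and $\sum_ef_e\abs{g_e}\ge f^Tg=R$.
\end{proof}

\subsection{The Convergence Process}

\begin{lemma}\label{lem:key}
For every $x>0$, $\ \Phi\ge\gamma L^*\bigl(1-\exp(-K/L^*)\bigr)$.
\end{lemma}
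\begin{proof}
Scaling $b$ and $x$ by a common factor scales $\Phi$, $K$, $L^*$, and $L^{**}$ by
that factor, so we may assume $L^*=1$. We may also assume $\Phi<\gamma$. Let
$\theta=1/(L^{**}-1)=1/\gamma-1$. Then $\Phi<1$ and $\theta\Phi<1$.

Write $q=\sum_i\pi_if^i$ as in Lemma~\ref{lem:decomp}, and let
$\ell_i=\norm{f^i}_1$. Since the signs agree, $\abs q=\sum_i\pi_i\abs{f^i}$ and
$\sigma=\sum_i\pi_i(\ell_i-1)$. Let $\mu$ be the total weight $\pi_i$ of the
non-optimal $f^i$. Each of them has $\theta(\ell_i-1)\ge1$. Hence
\[
\mu\le\theta\sigma<1\qquad\text{and}\qquad\sigma\le\theta\sum_i\pi_i(\ell_i-1)^2 .
\]

We first bound $\mu$ more precisely. By Cauchy-Schwarz,
$\ell_i^2\le R\sum_{e:g_e\ne0}\abs{f^i_e}/\abs{g_e}$. Averaging over $i$ gives
$\sum_i\pi_i\ell_i^2\le RX$. Therefore
\begin{align*}
R\chi=R^2-2R(1+\sigma)+RX&\ge\sum_i\pi_i\ell_i^2-(1+\sigma)^2\\
&=\sum_i\pi_i(\ell_i-1)^2-\sigma^2\ \ge\ (1-\mu)\sum_i\pi_i(\ell_i-1)^2,
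\end{align*}
where the last step is Cauchy-Schwarz over the non-optimal $f^i$. It follows that
$\theta\Phi=\theta\sigma+\theta\chi\ge\mu+(1-\mu)\sigma/R$, and so
\begin{equation}\label{mu}
1-\theta\Phi\le(1-\mu)(1-\sigma/R)\le(1-\mu)\exp(-\sigma/R).
\end{equation}

Next we bound $K$. The vector $f=(1-\mu)^{-1}\sum_{i:\ell_i=1}\pi_if^i$ lies in
$\Estar$. It satisfies $f\le x\abs g/(1-\mu)$, $\sum_ef_e=1$, and
$\sum_ef_e\abs{g_e}=R$. Using Jensen's inequality, then $X=\Phi+\sigma+2-R$, and
then \eqref{mu}, we obtain
\begin{align*}
K\le H(f,x)&\le\ln R-\ln(1-\mu)-1+X\\
&\le\Phi-\ln(1-\theta\Phi)+\bigl[\sigma(1-1/R)-(R-1-\ln R)\bigr].
\end{align*}
The bracket is nonpositive if $R\le1$. If $R>1$, then
\[
R-1-\ln R=\int_1^R(1-1/s)\,ds\ \ge\ \int_1^R(1-1/s)s^{-2}\,ds=\tfrac12(1-1/R)^2,
\]
so the bracket is at most $\sigma^2/2\le\Phi^2/2$. As
$\Phi+\Phi^2/2\le-\ln(1-\Phi)$, we conclude that
\[
\exp(-K)\ge(1-\Phi)(1-\theta\Phi)\ge1-\Phi/\gamma .\qedhere
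\]
\end{proof}

\begin{theorem}\label{thm:conv}
$x(t)$ converges to a point $x^*\in\Estar$ that is positive on $E_0$. For all
$t\ge0$, we have $\norm{\sqrt{x(t)}-\sqrt{x^*}}_2^2\le4K(t)$ and
\[
K(t)/L^*\ \le\ \exp(K(t)/L^*)-1\ \le\ \bigl(\exp(K(0)/L^*)-1\bigr)\exp(-\gamma t).
\]
\end{theorem}
\begin{proof}
Let $f^t\in\Estar$ attain the minimum $K(t)$. The function $K(t)$ is locally
Lipschitz, being the minimum of a family of locally uniformly Lipschitz
functions. We have $K(s)\le H(f^t,x(s))$ for all $s$, with equality at $s=t$. So
Lemma~\ref{lem:lyap} gives $\dot K\le-\Phi$ wherever $\dot K$ exists. By
Lemma~\ref{lem:key}, almost everywhere
\[
\frac{d}{dt}\bigl(\exp(K/L^*)-1\bigr)\le-\gamma\bigl(\exp(K/L^*)-1\bigr),
\]
and the bound on $K(t)$ follows.

For $s\ge t$, Lemma~\ref{lem:lyap} and \eqref{hellinger} give
$\norm{\sqrt{x(s)}-\sqrt{f^t}}_2^2\le H(f^t,x(s))\le K(t)$. Hence
$\norm{\sqrt{x(s)}-\sqrt{x(t)}}_2\le2\sqrt{K(t)}$. Thus $x(t)$ converges to some
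$x^*$, the distance bound holds, and $x^*=\lim f^t\in\Estar$. Finally, take $f$
from Lemma~\ref{lem:cert}(i). Since $H(f,x(t))$ is bounded, no $x_e$ with
$e\in E_0$ tends to zero.
\end{proof}

The same computation identifies the limit. Suppose $g\ge0$ on $E_0$ for all
$t\ge T$; by Lemma~\ref{lem:base} below, this holds for large $T$. From time $T$
on, Lemma~\ref{lem:lyap} then gives $\frac{d}{dt}H(f,x)=-\Phi$ for every
$f\in\Estar$. So $H(f,x(T))-\lim_t H(f,x(t))$ does not depend on $f$, and $x^*$ is
the minimizer of $H(\cdot,x(T))$ over $\Estar$.

\section{Rate of Convergence}\label{sec:rate}

\begin{lemma}\label{lem:base}
$g$ and $\dot g$ are bounded, and $g_e\to1$ for $e\in E_0$.
\end{lemma}
\begin{proof}
Since $Ax^*=b$, we have $g=\Pi_x(x^*/x)$. The vector $x^*/x$ tends to one on
$E_0$ and vanishes elsewhere, so $g$ is bounded. Differentiating $A(xg)=b$ gives
$\dot g=\Pi_x((1-\abs g)g)$, which is bounded too. Finally,
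$g-g^*=\Pi_x(x^*/x-g^*)$ implies
$\sum_ex_e(g_e-g_e^*)^2\le\sum_ex_e(x_e^*/x_e-g_e^*)^2\to0$, and $x_e\to x_e^*>0$
on $E_0$.
\end{proof}

It is convenient to pass to $y=\exp(t)\,x$. Then
\begin{equation}\label{ysystem}
\dot y=y\abs g,\qquad A(yg)=\exp(t)\,b .
\end{equation}
In particular, $y$ is nondecreasing. Define
\[
Y_j=\sum_{e\in E_{\ge j}}y_e\quad(1\le j\le k),\qquad
\delta_j=\max_{e\in E_{<j}}\abs{g_e-g_e^*}\quad(1\le j\le k+1),
\]
and put $Y_{k+1}=1$, $\rho_{k+1}=0$, and $\delta_0=0$.

If $V\subseteq\R^E$ is a fixed subspace and $S\subseteq E$, then every $v\in V$
agrees on $S$ with a vector of $V$ of norm at most $C\max_{e\in S}\abs{v_e}$: apply
a linear right inverse of the restriction map. Taking $V=U$ and $S=E_{<j}$, we can
write, at level $j$,
\begin{equation}\label{split}
g-g^*=h+\eta,\qquad h\in U_j,\qquad\norm\eta\le C\delta_j .
\end{equation}
Also, \eqref{ysystem} gives
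\begin{equation}\label{orth}
\sum_{e\in E_{\ge j}}y_eg_ev_e=\exp(t)\,b^Tu\qquad\text{for all }v=A^Tu\in U_j .
\end{equation}
For $j\ge1$ the right-hand side is zero by Lemma~\ref{lem:cert}(ii).

\begin{lemma}\label{lem:upper}
For $1\le j\le k$,
\[
\sum_{e\in E_{\ge j}}y_e(g_e^2+h_e^2)\le(\rho_j+C\delta_j)^2Y_j
\qquad\text{and}\qquad\dot Y_j\le(\rho_j+C\delta_j)Y_j .
\]
\end{lemma}
\begin{proof}
By \eqref{orth} with $v=h$, the sum equals $\sum_{e\in E_{\ge j}}y_e(g_e-h_e)^2$.
On $E_{\ge j}$ we have $\abs{g_e-h_e}=\abs{g_e^*+\eta_e}\le\rho_j+C\delta_j$. This
proves the first claim. The second follows from
$\dot Y_j=\sum_{e\in E_{\ge j}}y_e\abs{g_e}$ and Cauchy-Schwarz.
\end{proof}

The next lemma shows that level $j$ settles once the steeper levels have settled.

\begin{lemma}\label{lem:level}
Let $1\le j\le k$, and assume that $\delta_j$ tends to zero exponentially. Then
$Y_j=O(\exp(\rho_jt))$, $y_e=\Theta(\exp(\rho_jt))$ for $e\in E_j$, and
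$\delta_{j+1}\to0$. If $\rho_j=0$, then $\delta_{j+1}=O(\delta_j)$.
\end{lemma}
\begin{proof}
Since $\delta_j$ is integrable, Lemma~\ref{lem:upper} gives the bound on $Y_j$. If
$\rho_j=0$, then $y_e(0)\le y_e\le C$ on $E_j$, and the first inequality of
Lemma~\ref{lem:upper} gives $\abs{g_e}\le C\delta_j$ there.

Now let $\rho=\rho_j>0$ and $z=\exp(-\rho t)\,y$. With $w$ from
Lemma~\ref{lem:cert}(iii),
\[
\frac{d}{dt}\sum_{e\in E_j}w_e\ln z_e=\sum_{e\in E_j}w_e(\abs{g_e}-\rho)
\ge\sum_{e\in E_j}w_e(h_e+\eta_e)=\sum_{e\in E_j}w_e\eta_e\ge-C\delta_j .
\]
So $\sum_{e\in E_j}w_e\ln z_e$ is bounded below. Each term is bounded above, hence
each is bounded below. Thus $z_e=\Theta(1)$ on $E_j$.

Let $Z=\exp(-\rho t)Y_j$, which is bounded. From $2\rho\abs{g_e}\le g_e^2+\rho^2$
and Lemma~\ref{lem:upper},
\[
2\rho\dot Z=2\rho\sum_{e\in E_{\ge j}}z_e(\abs{g_e}-\rho)
\le\sum_{e\in E_{\ge j}}z_e(g_e^2-\rho^2)\le C\delta_j-\sum_{e\in E_j}z_eh_e^2 .
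\]
Since $Z\ge0$, it follows for $e\in E_j$ that $(g_e-\rho)^2\le2h_e^2+C\delta_j^2$
is integrable. This function is Lipschitz by Lemma~\ref{lem:base}, so it tends to
zero.
\end{proof}

Once the flow directions on level $j$ are fixed, equation \eqref{orth} can be
integrated. This turns convergence into a rate.

\begin{lemma}\label{lem:speed}
Let $0\le j\le k$ and $\rho_j>0$. Assume that $g_e\to\rho_j$ and
$y_e=\Theta(\exp(\rho_jt))$ for $e\in E_j$. Then
$\delta_{j+1}=O(\delta_j+\exp(-\rho_jt)\,Y_{j+1})$.
\end{lemma}
\begin{proof}
Choose $t_0$ so that $g_e>0$, and hence $\dot y_e=y_eg_e$, for $e\in E_j$ and
$t\ge t_0$. Fix $v=A^Tu\in U_j$ and let
\[
S(t)=\sum_{e\in E_j}y_ev_e-\exp(t)\,b^Tu .
\]
By \eqref{orth}, $\dot S=-\sum_{e\in E_{>j}}y_eg_ev_e$ for $t\ge t_0$. Therefore
$\abs{\dot S}\le\norm v\,\dot Y_{j+1}\le C\norm v\,Y_{j+1}$. Integrating the first
of these inequalities, and using $Y_{j+1}(t)\ge Y_{j+1}(0)>0$, we also get
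$\abs S\le C\norm v\,Y_{j+1}$. The constants do not depend on $v$. We have
$\rho_jb^Tu=b^Tu$, since either $\rho_j=1$ or $b^Tu=0$. Consequently, for all
$v\in U_j$ and $t\geq t_0$,
\[
\Bigl|\sum_{e\in E_j}y_e(g_e-\rho_j)v_e\Bigr|=\abs{\dot S-\rho_jS}\le C\norm v\,Y_{j+1}.
\]
Now fix $t\ge t_0$, take $h$ and $\eta$ from \eqref{split}, and let
$\bar h=\max_{e\in E_j}\abs{h_e}$. Choose $v\in U_j$ that agrees with $h$ on $E_j$
and has $\norm v\le C\bar h$. Since $g_e-\rho_j=h_e+\eta_e$ on $E_j$,
\[
\exp(\rho_jt)\,\bar h^2\le C\sum_{e\in E_j}y_eh_e^2
\le C\bar h\,\bigl(Y_{j+1}+\exp(\rho_jt)\,\delta_j\bigr).
\]
This bounds $\bar h$, and $\delta_{j+1}\le\bar h+C\delta_j$.
\end{proof}

\begin{theorem}\label{thm:rate}
We have $p(t)=p^*+O(\exp(-\lambda t))$. For each $e$ there is $c_e>0$ with
$x_e(t)=c_e\exp(r_et)(1+O(\exp(-\lambda t)))$, where $r_e=\abs{g_e^*}-1$. If
$E_0\ne E$, then $\norm{x(t)-x^*}=\Theta(\exp((\rho_1-1)t))$.
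\end{theorem}
\begin{proof}
We show by induction on $j=0,\dots,k$ that $y_e=\Theta(\exp(\rho_jt))$ on $E_j$
and that $\delta_{j+1}$ tends to zero exponentially. The estimate for $y_e$ and the
weaker statement $\delta_{j+1}\to0$ follow from Theorem~\ref{thm:conv} and
Lemma~\ref{lem:base} if $j=0$, and from Lemma~\ref{lem:level} if $j\ge1$. If
$\rho_j=0$, Lemma~\ref{lem:level} also gives the exponential decay. Otherwise
$\rho_j>\rho_{j+1}$. Since $\delta_{j+1}\to0$, Lemma~\ref{lem:upper} gives
$Y_{j+1}=O(\exp((\rho_{j+1}+\varepsilon)t))$ for every $\varepsilon>0$; for $j=k$
this is trivial. Lemma~\ref{lem:speed} now completes the induction step.

Lemma~\ref{lem:level} therefore applies at every level, and
$Y_{j+1}=O(\exp(\rho_{j+1}t))$ for all $j$. A second application of
Lemma~\ref{lem:speed} gives
\[
\delta_{j+1}=O\bigl(\delta_j+\exp(-(\rho_j-\rho_{j+1})t)\bigr)\quad\text{if }\rho_j>0,
\]
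while $\delta_{j+1}=O(\delta_j)$ if $\rho_j=0$. Hence
$\norm{g-g^*}=\delta_{k+1}=O(\exp(-\lambda t))$. The same bound holds for $p-p^*$,
because $A^T$ is injective. Integrating
\[
\frac{d}{dt}\bigl(\ln x_e-r_et\bigr)=\abs{g_e}-\abs{g_e^*}=O(\exp(-\lambda t))
\]
gives the formula for $x_e$. Finally, let $E_0\neq E$. On $E_0$ we have
$\abs{\dot x_e}\le C\delta_1=O(\exp((\rho_1-1)t))$, so $x_e-x_e^*$ obeys the same
bound. Outside $E_0$ we have $x_e^*=0$, and the edges of $E_1$ decay most slowly.
\end{proof}

\section{Flow Directions}\label{sec:signs}

A set or function is \emph{definable} if it can be described by a first-order
formula over the real numbers with $+$, $\cdot$, $<$, $\exp$, and real constants.
Definable functions are closed under arithmetic operations, absolute values,
finite maxima, and differentiation.

\medskip\noindent\textbf{Wilkie's Theorem}~\cite{Wil}\textbf{.} Every definable
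subset of $\R$ is a finite union of points and intervals.

\medskip\noindent By the monotonicity theorem~\cite[Chapter~3]{vdD}, it follows
that the domain of a definable function of one variable splits into finitely many
points and intervals, on each of which the function is monotone.

\begin{lemma}\label{lem:curve}
Let $\kappa\in\R^E$ and $\beta\in\R^n$. Let $I$ be an open interval such that for
every $t\in I$ there is $z>0$ with $Az=\exp(t)\,b+\beta$. Then for every $t\in I$
there is exactly one $\tilde y(t)>0$ with
\begin{equation}\label{curve}
\ln\tilde y\in\kappa+U,\qquad A\tilde y=\exp(t)\,b+\beta .
\end{equation}
The function $\tilde y$ is smooth and definable. The function
$\tilde g=\frac{d}{dt}\ln\tilde y$ is definable, takes values in $U$, and satisfies
$A(\tilde y\tilde g)=\exp(t)\,b$.
\end{lemma}
\begin{proof}
Write $\ln\tilde y=\kappa+A^Tu$. Then \eqref{curve} says that $u$ is a critical
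point of the function $\sum_e(\exp(\kappa_e+A_e^Tu)-z_eA_e^Tu)$. This function is
coercive and has the positive definite Hessian $A\diag(\tilde y)A^T$. So the
critical point exists, is unique, and depends smoothly on $t$. The conditions
\eqref{curve} define $\tilde y$ by a first-order formula, and differentiating them
gives the remaining claims.
\end{proof}

Fix $\tau\in[0,\infty]$ and one side of $\tau$ within the time axis. ``Near
$\tau$'' will mean ``on some open interval on that side with endpoint $\tau$'',
limits are taken from that side, and constants may depend on $\tau$. Let $B$ be the
set of edges $e$ for which the sign of $g_e$ is not constant near $\tau$. We want
to show that $B$ is empty, so suppose it is not. Reorient the edges so that
$g_e\ge0$ near $\tau$ for all $e\notin B$.

For $e\in B$, the continuous function $g_e$ has zeros arbitrarily close to $\tau$.
Hence $g_e\to0$ as $t\to\tau$, and $y_e$ is bounded near $\tau$. For $\tau=\infty$
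this follows from Theorem~\ref{thm:rate}, which also gives
$g_e=O(\exp(-\lambda t))$. Define
\[
\zeta(t)=\max_{e\in B}\abs{g_e(t)},\qquad
\omega(t)=\Bigl|\int_\tau^t\zeta(s)\,ds\Bigr|,\qquad
\psi(t)=\max_{e\in E}\frac{\abs{g_e(t)}}{\sqrt{y_e(t)}} .
\]
Then $\omega\to0$ as $t\to\tau$, and $\psi$ is bounded. If $\tau=\infty$, then even
$\psi\to0$, since by Theorem~\ref{thm:rate} every edge has $y_e\to\infty$ or
$g_e\to0$.

\begin{lemma}\label{lem:compare}
There is a definable function $\tilde g$ with $\norm{g-\tilde g}\le C\psi\,\omega$
near $\tau$.
\end{lemma}
\begin{proof}
Let
\[
\alpha(t)=\int_\tau^t(\abs g-g)\,ds,\qquad
\hat y=y\exp(-\alpha),\qquad
z(t)=y(t)-\int_\tau^ty(\abs g-g)\,ds .
\]
Near $\tau$, both integrals vanish outside $B$ and are $O(\omega)$ on $B$. Hence,
near $\tau$, we have $z>0$, $\hat y\ge y/2$, and $\norm{\hat y-z}\le C\omega$. By
\eqref{ysystem}, $\frac{d}{dt}\ln\hat y=g\in U$ and
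$\frac{d}{dt}Az=A(yg)=\exp(t)\,b$. So there are constant vectors $\kappa$ and
$\beta$ with
\[
\ln\hat y\in\kappa+U,\qquad Az=\exp(t)\,b+\beta .
\]
Let $\tilde y$ and $\tilde g$ be given by Lemma~\ref{lem:curve}, and let
$d=\ln\hat y-\ln\tilde y$. Then $d\in U$ and $A(z-\tilde y)=0$, so
$d^T(z-\tilde y)=0$. Thus
\begin{equation}\label{dbound}
\sum_e\hat y_e\,d_e\bigl(1-\exp(-d_e)\bigr)=d^T(\hat y-\tilde y)=d^T(\hat y-z)
\le C\omega\norm d .
\end{equation}
For real $s$ we have $s(1-\exp(-s))\ge\frac12\min(\abs s,s^2)$. Since
$\hat y\ge y(0)/2$, we obtain $\min(\norm d,\norm d^2)\le C\omega\norm d$. Near
$\tau$, where $C\omega<1$, this forces $\norm d\le C\omega<1$. Substituting back
into \eqref{dbound} gives $y_ed_e^2\le C\omega^2$ for every $e$. We also have
$\abs{\alpha_e}\le C\omega/\sqrt{y_e}$, because $\alpha$ is supported on $B$, where
$y$ is bounded. As $\ln(y/\tilde y)=d+\alpha$, it follows that near $\tau$
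\[
\abs{y_e/\tilde y_e-1}\le C\omega/\sqrt{y_e}\qquad\text{for all }e .
\]
Finally, $A(\tilde y\tilde g)=A(yg)$ and $g,\tilde g\in U$ imply
$\tilde g-g=\Pi_{\tilde y}\bigl((y/\tilde y-1)g\bigr)$. The uniform bound on
weighted projections finishes the proof.
\end{proof}

\begin{theorem}\label{thm:signs}
$[0,\infty)$ can be partitioned into finitely many points and intervals on each of
which the sign of every $q_e$ is constant.
\end{theorem}
\begin{proof}
The currents $q_e$ have the same signs as the slopes $g_e$. By compactness of
$[0,\infty]$, it suffices to show that $B$ is empty for every $\tau$ and each side.
Suppose it is not. Let $\phi(t)=1$ if $\tau<\infty$, and $\phi(t)=\exp(\lambda t/2)$
if $\tau=\infty$. Let $J_t$ be the interval between $t$ and $\tau$, including $t$
and excluding $\tau$, and let
\[
M(t)=\sup_{s\in J_t}\phi(s)\zeta(s).
\]
Then $M(t)$ decreases to zero as $t\to\tau$. If $\tau<\infty$, we have
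$\phi\,\omega\le\abs{t-\tau}M$, and $\psi$ is bounded. If $\tau=\infty$, we have
$\phi\,\omega\le(2/\lambda)M$, and $\psi\to0$. In both cases
Lemma~\ref{lem:compare} gives
\begin{equation}\label{quarter}
\phi\,\norm{g-\tilde g}\le M/4\qquad\text{near }\tau .
\end{equation}

Let $\tilde\zeta=\max_{e\in B}\abs{\tilde g_e}$. By definability, there is a single
edge $e\in B$ with $\tilde\zeta=\abs{\tilde g_e}$ near $\tau$, and $\phi\tilde\zeta$
is monotone near $\tau$. By \eqref{quarter}, $0\le\phi\tilde\zeta\le5M/4\to0$. So
$\phi\tilde\zeta$ does not increase as $t$ approaches $\tau$.

Choose a zero $t$ of $g_e$ so close to $\tau$ that all of this holds on $J_t$. By
\eqref{quarter}, $\phi(t)\tilde\zeta(t)=\phi(t)\abs{\tilde g_e(t)}\le M(t)/4$. For
every $s\in J_t$ we then have
\[
\phi(s)\zeta(s)\le\phi(s)\tilde\zeta(s)+M(s)/4\le\phi(t)\tilde\zeta(t)+M(t)/4\le M(t)/2 .
\]
Hence $M(t)=0$. But then $g_e$ vanishes identically on $J_t$, which contradicts
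$e\in B$.
\end{proof}

\begin{corollary}\label{cor:definable}
The functions $x(t)$, $q(t)$, and $p(t)$ are definable on $[0,\infty)$. In
particular, every diameter, current, and potential is piecewise monotone with
finitely many pieces.
\end{corollary}
\begin{proof}
On the interior of each interval of Theorem~\ref{thm:signs}, reorient the edges so
that $g\ge0$. There $\dot y=yg$, so $y$ itself satisfies \eqref{curve} for suitable
$\kappa$ and $\beta$. The vectors $q$ and $p$ are rational functions of $x$.
\end{proof}

\section{Extensions}\label{sec:ext}

\paragraph{Non-Uniform Reactivities.}
Consider $\dot D_e=a_e(\abs{Q_e}-D_e)$ with constants $a_e>0$, and let
$a=\min_ea_e$. As in~\cite{KKM}, weight the edges inversely to their reactivities:
let $H_a$ be $H$ with its $e$-th summand multiplied by $a/a_e$. The computation in
Lemma~\ref{lem:lyap} gives $\frac{d}{dt}H_a(f,x)\le-a\Phi$ for all $f\in\Estar$.
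Moreover, $(a/\max_ea_e)H\le H_a\le H$, so Lemma~\ref{lem:key} remains true with
$K_a=\min_{f\in\Estar}H_a(f,x)$ in place of $K$. The proof of
Theorem~\ref{thm:conv} now shows that $K_a(t)\le L^*\exp(K_a(0)/L^*-a\gamma t)$ and
that $D(t)$ converges to a point of $\Estar$ that is positive on $E_0$. For constant
reactivities, this removes the assumption of distinct costs made in~\cite{KKM}.

\paragraph{Zero Lengths.}
Becker et al.~\cite{BBKKM} allow $L_e=0$ on a set $O$ of linearly independent
columns. The current $Q$ is then the feasible solution minimizing
$\sum_eL_eQ_e^2/D_e$. Let $T$ be a matrix of full row rank whose kernel is spanned
by the columns in $O$. Outside $O$, the vector $Q$ is the current of the instance
$(TA_{E\setminus O},Tb)$, which has positive lengths and the same optimal cost. On
$O$, it is a fixed affine function of that current. If $Tb=0$, then $Q$ is constant
and optimal. Otherwise Theorem~\ref{thm:rate} and Corollary~\ref{cor:definable}
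apply to the smaller instance. In both cases $Q$ converges to an optimal solution
$Q^*$ and changes sign finitely often, and \eqref{dynamics} gives $D\to\abs{Q^*}$.
In particular, $D_e-\abs{Q_e}\to0$ also for $e\in O$, as conjectured
in~\cite{BBKKM}.

\paragraph{Discrete Time.}
The Euler scheme with step size $s$ replaces $x$ by $x^+=(1-s)x+s\abs q$. As
in~\cite{SV-IRLS}, we start from a vector $x>0$ that \emph{dominates} a feasible
solution $f$, meaning $\abs f\le x$. The bound of~\cite{SV-IRLS} needs a step size
proportional to the accuracy $\varepsilon$. Lemma~\ref{lem:key} gives geometric
convergence with a step size independent of $\varepsilon$.

\begin{theorem}\label{thm:euler}
Let $x>0$ dominate a feasible solution, and let $0<s\le\gamma/(12\Gamma^2)$. Then
$x^+>0$ dominates a feasible solution, and
$K(x^+)\le K(x)-\frac{s\gamma}{4}\min(K(x),L^*)$. Hence, for $0<\varepsilon<1$, we
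have $K\le\varepsilon L^*$ after
$O\bigl((s\gamma)^{-1}(1+K(x)/L^*+\ln(1/\varepsilon))\bigr)$ steps.
\end{theorem}
\begin{proof}
If $x$ dominates $f'$, then $x^+$ dominates $(1-s)f'+sq$. Also $g=\Pi_x(f'/x)$, so
$\norm g\le\Gamma$ and $(\abs{g_e}-1)^2\le\Gamma^2$. Let $f\in\Estar$ attain
$K=K(x)$, and let $\Sigma=\sum_ef_e(\abs{g_e}-1)^2$. Since $\ln(1+u)\ge u-u^2$ for
$u\ge-1/2$, the inequality in Lemma~\ref{lem:lyap} gives
\[
K(x^+)\le H(f,x^+)\le K-s\Phi+s^2\Sigma .
\]
We have $\Sigma\le\Gamma^2L^*$. From $f\le2x+2(\sqrt f-\sqrt x)^2$ and
\eqref{hellinger}, we also have $\Sigma\le2\chi+2\Gamma^2K$. By
Lemma~\ref{lem:key}, $\Phi\ge\frac\gamma2\min(K,L^*)$. Together these give
$\Sigma\le2\Phi+2\Gamma^2\min(K,L^*)\le6\Gamma^2\Phi/\gamma$. Therefore
$K(x^+)\le K-s\Phi/2$, and the claims follow.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBDKM} L.~Becchetti, V.~Bonifaci, M.~Dirnberger, A.~Karrenbauer, and
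K.~Mehlhorn. Physarum can compute shortest paths: convergence proofs and
complexity bounds. In \emph{ICALP}, 2013.

\bibitem{BBKKM} R.~Becker, V.~Bonifaci, A.~Karrenbauer, P.~Kolev, and K.~Mehlhorn.
Two results on slime mold computations. \emph{Theoret. Comput. Sci.} 773, 2019.
arXiv:1707.06631.

\bibitem{B13} V.~Bonifaci. Physarum can compute shortest paths: a short proof.
\emph{Inform. Process. Lett.} 113, 2013.

\bibitem{B16} V.~Bonifaci. On the convergence time of a natural dynamics for linear
programming. arXiv:1611.06729.

\bibitem{BMV} V.~Bonifaci, K.~Mehlhorn, and G.~Varma. Physarum can compute shortest
paths. \emph{J. Theoret. Biol.} 309, 2012. arXiv:1106.0423.

\bibitem{CSM} R.~Cominetti and J.~San Mart\'{\i}n. Asymptotic analysis of the
exponential penalty trajectory in linear programming. \emph{Math. Programming} 67,
1994.

\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}.
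Cambridge University Press, 1998.

\bibitem{FCP} E.~Facca, F.~Cardin, and M.~Putti. Physarum dynamics and optimal
transport for basis pursuit. arXiv:1812.11782.

\bibitem{IJNT} K.~Ito, A.~Johansson, T.~Nakagaki, and A.~Tero. Convergence properties
for the Physarum solver. arXiv:1101.5249.

\bibitem{KKM} A.~Karrenbauer, P.~Kolev, and K.~Mehlhorn. Convergence of the
non-uniform Physarum dynamics. \emph{Theoret. Comput. Sci.} 816, 2020.
arXiv:1901.07231.

\bibitem{KRSS} R.~Kyng, A.~Rao, S.~Sachdeva, and D.~A.~Spielman. Algorithms for
Lipschitz learning on graphs. In \emph{COLT}, 2015.

\bibitem{MO} T.~Miyaji and I.~Ohnishi. Physarum can solve the shortest path problem
on Riemannian surface mathematically rigorously. \emph{Int. J. Pure Appl. Math.}
47, 2008.

\bibitem{MCM} J.~M\"uller, S.~\c{C}ayc{\i}, and G.~Mont\'ufar. Fisher-Rao gradient
flows of linear programs and state-action natural policy gradients.
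arXiv:2403.19448.

\bibitem{NYT} T.~Nakagaki, H.~Yamada, and \'A.~T\'oth. Maze-solving by an amoeboid
organism. \emph{Nature} 407, 2000.

\bibitem{Ste} G.~W.~Stewart. On scaled projections and pseudoinverses. \emph{Linear
Algebra Appl.} 112, 1989.

\bibitem{SV-LP} D.~Straszak and N.~K.~Vishnoi. On a natural dynamics for linear
programming. In \emph{ITCS}, 2016. arXiv:1511.07020.

\bibitem{SV-IRLS} D.~Straszak and N.~K.~Vishnoi. IRLS and slime mold: equivalence and
convergence. arXiv:1601.02712.

\bibitem{Sus} H.~J.~Sussmann. Bounds on the number of switchings for trajectories of
piecewise analytic vector fields. \emph{J. Differential Equations} 43, 1982.

\bibitem{TKN} A.~Tero, R.~Kobayashi, and T.~Nakagaki. A mathematical model for
adaptive transport network in path finding by true slime mold. \emph{J. Theoret.
Biol.} 244, 2007.

\bibitem{Todd} M.~J.~Todd. A Dantzig-Wolfe-like variant of Karmarkar's interior-point
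linear programming algorithm. \emph{Oper. Res.} 38, 1990.

\bibitem{Wil} A.~J.~Wilkie. Model completeness results for expansions of the ordered
field of real numbers by restricted Pfaffian functions and the exponential function.
\emph{J. Amer. Math. Soc.} 9, 1996.

\end{thebibliography}

\end{document}
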